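# HNN-Extensions Along Ends: Left Rees Categories Without the Finiteness Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wallis proved that the left Rees categories are exactly the HNN-extensions of groupoids. We remove the finiteness condition from this theorem by attaching stable letters to the ends of a category and iterating transfinitely. A left cancellative category arises in this way if and only if it is right rigid and has no dense chain of principal right ideals. It is then described by partial homomorphisms between groups, which are unique up to conjugacy. Cancellation can also be dropped for categories of depth at most $\omega_1$, and this bound is exact. As a consequence we classify the left cancellative right hereditary monoids and categories.

## 1 Introduction

### 1.1 Overview

A category is *right rigid* if any two principal right ideals which meet are comparable. A *left Rees category* is a left cancellative, right rigid category in which only finitely many principal right ideals contain a given one. Building on work of Rees and Perrot, Lawson [13] showed that the one-object examples encode self-similar group actions. Wallis [18, Theorems 2.3.1 and 3.3.1] proved that left Rees categories are exactly the HNN-extensions of groupoids. Each is therefore given by a list of partial homomorphisms between local groups, and this list is unique up to conjugacy [18, Theorem 3.3.2].

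Lawson and Wallis [15, 16] dropped cancellation. They showed that equidivisible categories with a length functor to $\mathbb N$ are the tensor categories of bimodules over groupoids. For a monoid with group of units $G$, the partial homomorphisms become subgroups of $G\times G$. They also suggested looking at other kinds of length function. Versions with lengths in $\mathbb N^k$ are due to Lawson and Vdovina [14] and to Bannon and Vdovina [1].

In all of this work every arrow has finite length. This excludes even the monoid $\langle a,t\mid at=t\rangle$ of ordinals below $\omega^2$. Infinite lengths have been studied when the principal right ideals form a single chain [4, 10], and for monoids whose algebras are one-sided firs (see [3]).

Call a category *scattered* if it has no non-empty set $I$ of non-invertible arrows with $I\subseteq II$. In Section 2 we define HNN-extensions *along ends*, which over a groupoid are the extensions just described. In Section 3 we assign to each scattered equidivisible category an ordinal, its *depth*, and prove the following.

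**Main Theorem.**

1. *A left cancellative category is obtained from a groupoid by a transfinite sequence of HNN-extensions along ends if and only if it is right rigid and has no chain of principal right ideals ordered like $\mathbb Q$.*
2. *Every category so obtained, cancellative or not, is equidivisible and scattered. The converse holds in depth at most $\omega_1$, and so for all countable categories.*
3. *In both cases there is a canonical sequence, whose group-theoretic data are unique up to conjugacy.*
4. *The converse in (2) fails in depth $\omega_1+1$.*

The theorems of Wallis and of Lawson and Wallis are the case of depth one. Sections 3.4 and 3.5 treat the ascending chain condition and finite generation. When both hold, only finitely many HNN-extensions in Wallis's original sense are needed. Sections 3.6 and 3.7 extend the links with Bass–Serre theory and self-similar actions.

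Several ideas are borrowed. Tensor categories of atoms come from [15, 16], and our filtration imitates Hausdorff's analysis of scattered orders [8]. Subgroups of end stabilisers appear as edge groups in Bass's theory of non-archimedean trees [2]. Our ends are the flat acts of Stenström [17], and the description of tensor products in Proposition 2.3 is standard in the theory of acts [11]. Section 2.4 uses Fraïssé's back-and-forth method in its categorical form [12]. Section 3.3 uses an inverse system of the kind found by Higman and Stone [9].

### 1.2 Categories and bimodules

As in [18], categories are small, and $xy$ is defined when $\mathbf d(x)=\mathbf r(y)$. We write $1$ for any identity and $G(C)$ for the groupoid of invertible arrows of $C$.

An equation $xy=x'y'$ *refines* if there is a $u$ such that either $x=x'u$ and $y'=uy$, or $x'=xu$ and $y=uy'$. A category is *equidivisible* if every such equation refines. For left cancellative categories this is the same as right rigidity. In an equidivisible category, $x$ can be cancelled on the left as soon as $xu=x$ implies $u=1$.

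A *face* is a subcategory which contains all identities and all factors of its arrows. Faces of equidivisible categories are equidivisible.

An *$N$-bimodule* is a set $B$ with maps $\mathbf r,\mathbf d$ to the identities of the category $N$ and with commuting left and right actions of $N$. It is the disjoint union of its connected components. Its *tensor category* is
$$T(B)=N\sqcup B\sqcup (B\otimes_N B)\sqcup\cdots,$$
the category generated by $N$ and $B$ subject to the multiplication of $N$ and the two actions. Arrows of $B^{\otimes k}$ have *degree* $k$. Degrees add, so $N$ is a face of $T(B)$.

We call $B$ *equidivisible* if the following hold for $b,b'\in B$ and $n,n'\in N$.

- **(B1)** Every equation $nb=n'b'$ refines, with $u\in N$.
- **(B2)** Every equation $bn=b'n'$ refines, with $u\in N$.
- **(B3)** If $nb=b'n'$ then $b'=nc$ and $b=cn'$ for some $c\in B$.

## 2 HNN-Extensions Along Ends

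### 2.1 Outline

Throughout Section 2, $N$ is an equidivisible category, with no chain condition. We define the extensions of $N$ in Section 2.2 and show in Section 2.3 that they are equidivisible. In Section 2.4 we recover the defining data from the bimodule of an extension.

### 2.2 Ends

A *right end* of $N$ is a non-empty left $N$-set $P$ such that:

- **(E1)** any two elements of $P$ lie in $Np$ for some $p\in P$;
- **(E2)** if $np=n'p$ then $p=up'$ for some $u\in N$ and $p'\in P$ with $nu=n'u$.

A *left end* is a right $N$-set $Q$ with the dual properties. The ends isomorphic to $Ne$ or $eN$, for an identity $e$, are *principal*. Direct limits of principal ends are ends. For example, an infinite word $n_1n_2\cdots$ in a monoid gives the right end obtained as the limit of the right multiplications by $n_1,n_2,\dots$.

We call $n$ a *prefix* of $p$ if $p\in nP$, and a *suffix* of $q$ if $q\in Qn$. The automorphism groups $\Gamma(P)$ and $\Gamma(Q)$ act on the right of $P$ and on the left of $Q$.

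**Lemma 2.1.** *Let $P$ be a right end and $Q$ a left end. Parts (i) and (ii) also hold dually for $Q$.*

*(i) If $np=n'p'$ then $p=vp''$ and $p'=v'p''$ with $nv=n'v'$. In particular the equation refines.*

*(ii) If $P$ is not principal then every $p\in P$ has a non-invertible prefix.*

*(iii) Let $N$ be left cancellative. Then $np=np'$ implies $p=p'$, and $qn=qn'$ implies $n=n'$. Moreover $\Gamma(P)$ acts freely.*

*Proof.* (i) Apply (E1) and then (E2), and refine $nv=n'v'$ in $N$.

(ii) If all prefixes of $p$ are invertible, then $n\mapsto np$ is surjective by (E1) and injective by (E2).

(iii) The first claim follows from (i), and the second from the dual of (E2). By the first claim, an automorphism fixing $np$ fixes $p$. It therefore fixes all of $P$, by (E1). ∎

Let $H$ be a subgroup of $\Gamma(P)\times\Gamma(Q)$. It acts on the bimodule $P\times Q$ by $(p,q)\mapsto(p\gamma,\delta^{-1}q)$. Write $B(P,Q,H)$ for the quotient bimodule and $[p,q]$ for its elements.

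Call $H$ *closed* if it contains every pair $(\gamma,\delta)$ which maps each $H$-orbit to itself. Adjoining all such pairs does not change the quotient. A *datum* is a triple $(P,Q,H)$ with $H$ closed. Two data are *conjugate* if some isomorphisms $P\to P'$ and $Q\to Q'$ carry $H$ to $H'$.

The *HNN-extension of $N$ along ends* with data $(P_i,Q_i,H_i)$ is generated by $N$ and by arrows $p\,t_i\,q$, for $p\in P_i$ and $q\in Q_i$. Its relations are those of $N$ together with
$$n(p\,t_i\,q)n'=(np)\,t_i\,(qn'),\qquad (p\gamma)\,t_i\,q=p\,t_i\,(\delta q)\quad\text{for }(\gamma,\delta)\in H_i .$$
In other words, it is the tensor category of $\bigsqcup_i B(P_i,Q_i,H_i)$. We call the $t_i$ *stable letters*.

A datum is a *partial homomorphism* if $H$ is the graph of a homomorphism $\phi$ from a subgroup of $\Gamma(P)$ to $\Gamma(Q)$. When $N$ is left cancellative, every such graph is closed, because $\Gamma(P)$ acts freely.

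If $N$ is a groupoid, then all ends are principal and their automorphism groups are the local groups. Partial homomorphisms then give exactly Wallis's relations $ht_i=t_i\phi_i(h)$.

**Lemma 2.2.** *The bimodules $P\times Q$ and $B(P,Q,H)$ are connected and equidivisible.*

*Proof.* Connectedness follows from (E1). In each of the three equations we may choose representatives so that the equation holds in $P\times Q$. Then (B1) and (B2) follow from Lemma 2.1(i) and its dual. For (B3), if $(np,q)=(p',q'n')$, take $c=(p,q')$. ∎

### 2.3 Tensor categories

**Proposition 2.3.** *If $B$ is an equidivisible $N$-bimodule, then $T(B)$ is equidivisible.*

*Proof.* We first claim that, for $b,b'\in B$ and $y,y'\in T(B)$,
$$by=b'y'\iff b=cu,\quad b'=cu',\quad uy=u'y'\quad\text{for some }c\in B,\ u,u'\in N. \tag{1}$$
The right-hand condition implies the left. It is reflexive and symmetric, and it relates $(bn,y)$ to $(b,ny)$. So it suffices to prove that it is transitive.

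Suppose also that $b'=c'v'$, $b''=c'v''$ and $v'y'=v''y''$. By (B2) and symmetry we may assume $c=c'w$ and $v'=wu'$. Then $b=c'wu$ and $wuy=v''y''$. This proves (1).

Next we refine $xy=x'y'$ when $x,x'\in N\cup B$.

*Case 1: $x,x'\in N$.* If $y$ has degree zero, we refine in $N$. Otherwise write $y=bz$ and $y'=b'z'$ with $b,b'\in B$. By (1),
$$xb=cu,\qquad x'b'=cu',\qquad uz=u'z'.$$
By (B3), $c=xc_0=x'c_0'$ with $b=c_0u$ and $b'=c_0'u'$. By (B1) and symmetry, $x=x'w$ and $c_0'=wc_0$. Then $y'=c_0'u'z'=wc_0uz=wy$.

*Case 2: $x\in N$ and $x'\in B$.* Write $y=bz$. By (1), $xb=cu$, $x'=cu'$ and $uz=u'y'$. By (B3), $c=xc_0$ and $b=c_0u$. With $w=c_0u'$ we obtain $x'=xw$ and $y=wy'$.

*Case 3: $x,x'\in B$.* By (1), $x=cu$, $x'=cu'$ and $uy=u'y'$. Refine the last equation by Case 1.

Finally consider $(x_1\cdots x_k)y=(x_1'\cdots x_l')y'$ with all $x_j,x_j'\in N\cup B$. We use induction on $k+l$, the cases $k=0$ and $l=0$ being trivial. By the three cases and symmetry, there is $w\in N\cup B$ with
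$$x_1'=x_1w,\qquad (x_2\cdots x_k)y=(wx_2'\cdots x_l')y'.$$
The second equation refines by induction, and the same arrow refines the original one. ∎

**Corollary 2.4.** *An HNN-extension of $N$ along ends is equidivisible. It is left cancellative if and only if $N$ is left cancellative and every datum is a partial homomorphism.*

*Proof.* The first statement follows from Lemma 2.2 and Proposition 2.3.

Assume the two conditions. Let $xu=x$ for a generator $x$, so that $u$ has degree zero. If $x\in N$, then $u=1$. If $x=[p,q]$, then $(p,qu)=(p\gamma,\delta^{-1}q)$ for some $(\gamma,\delta)\in H$. By Lemma 2.1(iii) we have $\gamma=1$. Hence $\delta=1$, and so $u=1$. Thus every generator, and therefore every arrow, can be cancelled on the left.

Conversely, suppose that $(1,\delta)\in H$ and $\delta q\ne q$. Write $q=q'v$ and $\delta q=q'v'$. Then $v\neq v'$, but $[p,q']v=[p,q']v'$. ∎

### 2.4 The correspondence

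A *step* $y\to y'$ in a bimodule is a factorisation $y=ny'm$ with $n,m\in N$. Its *label* is $(n,m)$. Following it by a step labelled $(n',m')$ gives a step labelled $(nn',m'm)$, which we call a *continuation* of the first.

**Lemma 2.5.** *In an equidivisible bimodule, two steps out of the same element have a common continuation. Hence any two elements of a component have steps to a common element.*

*Proof.* Let $ncm=n'c'm'$. By (B1) and symmetry, $n=n'u$ and $c'm'=ucm$. By (B3), $c'=uc''$ and $cm=c''m'$. By (B2) there are two possibilities.

- If $c=c''v$ and $m'=vm$, both steps continue to $c''$ with label $(n,m')$.
- If $c''=cv$ and $m=vm'$, then $c'=ucv$, and the second step continues to the first.

The last assertion follows by induction along a zigzag of steps. ∎

Let $Y$ be a connected equidivisible bimodule. A *cover* of $Y$ is a bimodule map $\pi:P\times Q\to Y$ from a product of ends, such that every step out of $\pi(z)$ lifts to a step out of $z$ with the same label. Covers are surjective by Lemma 2.5.

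A *system* in $Y$ consists of elements $y_i$, indexed by a directed preordered set, and steps $y_i\to y_j$ for $i\le j$ which are compatible with identities and composition. It is *absorbing* if every step out of any $y_i$ continues to a step $y_i\to y_j$ of the system.

The labels of a system define direct limits
$$P=\varinjlim N\mathbf r(y_i),\qquad Q=\varinjlim \mathbf d(y_i)N.$$
There is a bimodule map $\pi:P\times Q\to Y$, given at stage $i$ by $(a,a')\mapsto ay_ia'$. We call it the *limit* of the system.

**Lemma 2.6.** *The limit of an absorbing system is a cover. If $Y$ is itself a product of ends, the limit is an isomorphism.*

*Proof.* Let $z$ be represented by $(a,a')$ at stage $i$, and let $s:\pi(z)\to c$ be a step. Apply Lemma 2.5 to $s$ and the step $\pi(z)\to y_i$ labelled $(a,a')$, and then use absorption. We obtain a step $s':c\to y_j$ which continues $s$ to $\pi(z)\to y_i\to y_j$. The label of $s'$ represents an element $z'$ at stage $j$, and $s$ lifts to a step $z\to z'$.

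Now let $Y$ be a product of ends, and suppose $ay_ia'=by_ib'$. By (E2) and its dual, some step out of $y_i$ has a label $(u,v)$ with $au=bu$ and $va'=vb'$. By absorption, $(a,a')$ and $(b,b')$ agree at a later stage. So $\pi$ is injective. ∎

A set of steps out of $y$ is *cofinal* if every step out of $y$ continues to one of them. Say that $N$ has *countable type* if every element of every equidivisible $N$-bimodule has a countable cofinal set of steps.

**Proposition 2.7.** *Let $B$ be a connected equidivisible $N$-bimodule. Assume either*

*(a) $N$ is left cancellative, $nb=nb'$ implies $b=b'$, and $bn=bn'$ implies $n=n'$; or*

*(b) $N$ has countable type.*

*Then $B$ has a cover. If $\pi:F\to B$ and $\pi':F'\to B$ are covers and $\pi(z)=\pi'(z')$, then some isomorphism $F\to F'$ over $B$ sends $z$ to $z'$.*

*Proof.* By Lemma 2.6, existence follows from an absorbing system in $B$. For the second claim it suffices to find absorbing systems in $F$ and $F'$, starting at $z$ and $z'$, with the same labels and the same images in $B$. Lemma 2.6 then identifies $F$ and $F'$ with the same direct limit.

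(a) Fix $b\in B$. Suppose that a step $b\to c$ labelled $(n,m)$ is continued to the same step $b\to c'$ by labels $(s,t)$ and $(s',t')$. Then $ns=ns'$ and $sc't=s'c't'$, so $s=s'$ and $t=t'$. Continuations are therefore unique. By Lemma 2.5, the steps out of $b$ form a directed preordered set, and they define an absorbing system.

Now take $b=\pi(z)$. We claim that each step out of $b$ has only one lift at $z$. Let two lifts end at $(p_1,q_1)$ and $(p_2,q_2)$. Then $p_1=p_2$ by Lemma 2.1(iii). Write $q_k=qv_k$. We have $\pi(p_1,q)v_1=\pi(p_1,q)v_2$, so $v_1=v_2$, as claimed.

Thus the steps out of $z$ form an absorbing system with the same labels as the system at $b$. The same is true at $z'$.

(b) We build a sequence $b_0\to b_1\to\cdots$. Each term $b_i$ supplies countably many tasks, one for each step in a countable cofinal set. Schedule these so that all are eventually treated. To treat a step out of $b_i$ at time $k\ge i$, apply Lemma 2.5 to it and to $b_i\to b_k$, and let the resulting step out of $b_k$ be $b_k\to b_{k+1}$. The sequence is absorbing.

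For the second claim, carry out this construction alternately in $F$ and $F'$, which are equidivisible by Lemma 2.2. Each time a step is made in one cover, project it to $B$ and lift it to the other. ∎

**Theorem 2.8.** *Under the hypotheses of Proposition 2.7, $B\cong B(P,Q,H)$ for a datum which is unique up to conjugacy.*

*Proof.* Let $f$ be a bimodule isomorphism between products of ends. The elements $f(p,qm)$ and $f(p,q)$ have the same first coordinate. By (E1), this coordinate depends only on $p$. Likewise the second depends only on $q$. So $f$ is a product of isomorphisms of ends.

Take a cover $P\times Q\to B$ and let $H$ be its group of automorphisms over $B$. Then $H\le\Gamma(P)\times\Gamma(Q)$, and $H$ is transitive on each fibre by Proposition 2.7. Hence $H$ is closed and $B\cong B(P,Q,H)$.

For any datum, the quotient map $P\times Q\to B(P,Q,H)$ is a cover, since $H$ acts by bimodule automorphisms. Its automorphism group is $H$, since $H$ is closed. Uniqueness now follows from Proposition 2.7. ∎

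## 3 Scattered Categories

### 3.1 Outline

We prove parts (1)–(3) of the Main Theorem in Section 3.2 and part (4) in Section 3.3. The remaining sections give consequences and examples.

### 3.2 Towers of HNN-extensions

Let $N$ be a face of an equidivisible category $C$. An *atom over $N$* is an arrow $b\notin N$ such that $b=xy$ implies $x\in N$ or $y\in N$. Let $B$ be the set of these atoms, and let $N^+$ be the subcategory generated by $N\cup B$.

**Proposition 3.1.** *$B$ is an equidivisible $N$-bimodule, $N^+$ is a face, and $N^+\cong T(B)$.*

*Proof.* Let $nb=xy$ with $n\in N$ and $b\in B$. Either $x$ is a factor of $n$, or $x=nu$ and $b=uy$. In both cases one of $x,y$ lies in $N$. Since $nb\notin N$, we have $NB\subseteq B$. Dually $BN\subseteq B$. It is also immediate that every factor of an atom lies in $N\cup B$.

In (B1) and (B2), an arrow which refines the equation in $C$ is a factor of $n$ or $n'$, so it lies in $N$. In (B3), $b'$ cannot be a factor of $n$. Hence $b'=nc$ and $b=cn'$, and $c$ is a factor of an atom lying outside $N$. So $B$ is equidivisible.

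Suppose $xy=bz$ with $b\in B$ and $z\in N^+$. If $b=xu$ and $y=uz$, then $x,y\in N^+$. Otherwise $x=bu$ and $z=uy$, and induction on the number of atoms gives the same conclusion. So $N^+$ is a face.

The natural functor $T(B)\to N^+$ is surjective, and it sends arrows of positive degree outside $N$. Suppose that $bz$ and $b'z'$ have the same image. By symmetry, $b=b'u$ and $z'=uz$ in $C$. Since $b$ is an atom, $u\in N$. By induction on the sum of the degrees, $z'=uz$ in $T(B)$. Hence $bz=b'z'$ in $T(B)$. ∎

Suppose that $C$ has no idempotents other than identities, as is true when $C$ is scattered. Then $xy=1$ implies $yx=1$, so $G(C)$ is a face. Define the *canonical series* by
$$C_0=G(C),\qquad C_{\alpha+1}=C_\alpha^+,$$
taking unions at limit ordinals. The *depth* of $C$ is the least $\rho$ with $C_\rho=C$, if there is one.

**Lemma 3.2.**

*(i) A category obtained from a groupoid by repeatedly forming tensor categories, with unions at limit ordinals, is scattered.*

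*(ii) Every scattered equidivisible category has a depth.*

*(iii) A left cancellative category is scattered if and only if it has no chain of principal right ideals ordered like $\mathbb Q$.*

*Proof.* (i) Every stage is a face. Let $I\subseteq II$ be a non-empty set of non-invertible arrows. The first stage meeting $I$ is a successor stage, and all its arrows in $I$ have positive degree. One of least degree cannot be a product of two others, a contradiction.

(ii) The canonical series stops at a face over which there are no atoms. The complement $I$ of this face satisfies $I\subseteq II$, so it is empty.

(iii) Suppose $x_rC\subsetneq x_qC$ for all rationals $q<r$, and write $x_r=x_qu_{qr}$. Each $u_{qr}$ is non-invertible, and $u_{qr}=u_{qs}u_{sr}$ for $q<s<r$. So $C$ is not scattered.

Conversely, split an arrow of $I\subseteq II$ into two arrows of $I$, split each of these, and continue. The initial products generate a chain of principal right ideals indexed by the dyadic rationals in $(0,1)$. The chain is strict, because $xuC=xC$ forces $u$ and all its factors to be invertible. ∎

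**Lemma 3.3.** *A scattered equidivisible category $N$ of countable depth has countable type.*

*Proof.* Give an arrow *size* $(\beta,k)$ if it has degree $k\ge1$ in the term $N_{\beta+1}$ of the canonical series. Give invertible arrows a least size, and order the other sizes lexicographically. There are countably many sizes. The size of $nu$ is at least that of $n$, and if both equal $(\beta,k)$ then $u\in N_\beta$.

Let $y$ belong to an equidivisible bimodule. Call a step labelled $(n,1)$ a *left step*, with label $n$. By (B1), of any two left steps out of $y$, one continues to the other.

We prove by induction on $\alpha$ that if all their labels lie in $N_\alpha$, then countably many of them are cofinal among the left steps. If all labels are invertible, the trivial step suffices. Otherwise choose one left step of each size that occurs. If these are not cofinal, then some left step $y\to y'$ continues all of them. It has the greatest size, say $(\beta,k)$ with $\beta<\alpha$. The left steps out of $y'$ then have labels in $N_\beta$. Induction gives a countable cofinal set for $y'$, and hence one for $y$.

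Choose countably many cofinal left steps $y\to y_i$. Dually, choose countably many cofinal right steps $y_i\to y_{ij}$ for each $i$. We show that the composites are cofinal.

Let $y=ncm$. For some $i$, the step $y\to y_i$ has label $nu$, with $cm=uy_i$. By (B3), $c=uc'$ and $y_i=c'm$. For some $j$, the step $y_i\to y_{ij}$ has label $vm$, with $c'=y_{ij}v$. Then $c=uy_{ij}v$ continues the given step to $y\to y_i\to y_{ij}$. ∎

A *tower* for $C$ is a chain of categories $(D_\alpha)_{\alpha\le\rho}$ such that $D_0$ is a groupoid, each $D_{\alpha+1}$ is an HNN-extension of $D_\alpha$ along ends, limit stages are unions, and $D_\rho=C$.

The tower is *reduced* if no stable letter could have been added earlier. Precisely, there is no datum $(P,Q,H)$ over a stage $D_\beta$, with elements $p\in P$ and $q\in Q$ and an ordinal $\alpha<\beta$, such that all prefixes of $p$ and all suffixes of $q$ lie in $D_\alpha$.

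**Theorem 3.4.**

*(i) A category with a tower is equidivisible and scattered. It is left cancellative if and only if every datum is a partial homomorphism.*

*(ii) Let $C$ be equidivisible and scattered, and either left cancellative or of depth at most $\omega_1$. Then its canonical series is a reduced tower. Every reduced tower for $C$ has these stages, and its data are unique up to conjugacy and reindexing.*

*Proof.* (i) Equidivisibility and left cancellativity pass to unions of chains. Now use Corollary 2.4 and Lemma 3.2(i).

(ii) By Proposition 3.1, $C_{\alpha+1}$ is the tensor category of the equidivisible bimodule of atoms over $C_\alpha$. If $C$ is left cancellative, each component satisfies hypothesis (a) of Proposition 2.7. If the depth is at most $\omega_1$, only countable $\alpha$ occur. Then $C_\alpha$ has countable depth, and hypothesis (b) holds by Lemma 3.3. In both cases Theorem 2.8 gives one datum for each component, unique up to conjugacy. So the canonical series is a tower.

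Now let $(D_\alpha)$ be any tower for $C$. An atom over $D_\alpha$ lies in $D_{\beta+1}\setminus D_\beta$ for some $\beta\ge\alpha$. It must have degree one there, so it has the form $[p,q]$. In each factorisation of $[p,q]$ into two arrows, one factor has degree one. The other is a prefix of $p$ or a suffix of $q$, and all of these occur.

Hence $[p,q]$ is an atom over $D_\alpha$ exactly when all these prefixes and suffixes lie in $D_\alpha$. So the tower is reduced if and only if $D_{\alpha+1}=D_\alpha^+$ for all $\alpha$. Finally, $D_0=G(C)$, because $D_0$ is both a groupoid and a face. ∎

Together with Lemma 3.2(iii), this proves parts (1)–(3) of the Main Theorem.

HNN-extensions along arbitrary submonoids, as defined in [18, Section 3.3], are also tensor categories. By Lemma 3.2(i), iterating them from a groupoid never leaves the scattered categories either.

### 3.3 An example of uncountable depth

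For $\alpha<\omega_1$, let $K_\alpha$ be the $\mathbb F_2$-vector space whose basis consists of the injections $\alpha\to\mathbb N$ omitting infinitely many values. Then $K_\alpha\ne0$. For $\alpha\le\beta$, restriction gives a surjection $K_\beta\to K_\alpha$, written $k\mapsto k|_\alpha$.

Every compatible family $(k_\alpha)_{\alpha_0\le\alpha<\omega_1}$ is zero. Indeed, the sizes of the supports are non-decreasing and so eventually constant. From then on restriction is bijective on supports, and a non-empty support would yield an injection $\omega_1\to\mathbb N$.

Let $C$ have identities $e_\alpha$ for $\alpha\le\omega_1$. For $\alpha\le\beta<\omega_1$, the arrows from $e_\beta$ to $e_\alpha$ are the triples $(\alpha,k,\beta)$ with $k\in K_\alpha$, and
$$(\alpha,k,\beta)(\beta,l,\gamma)=(\alpha,\,k+l|_\alpha,\,\gamma).$$
Apart from $e_{\omega_1}$, the only further arrows are one arrow $x_\alpha$ from $e_{\omega_1}$ to $e_\alpha$ for each $\alpha<\omega_1$.

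**Theorem 3.5.** *The category $C$ is equidivisible and scattered, of depth $\omega_1+1$, and it has no tower.*

*Proof.* Let $\beta\le\gamma$. The equation
$$(\alpha,k,\beta)(\beta,l,\delta)=(\alpha,k',\gamma)(\gamma,l',\delta)$$
is refined by $(\beta,\,l-l'|_\beta,\,\gamma)$. The equation $(\alpha,k,\beta)x_\beta=(\alpha,k',\gamma)x_\gamma$ is refined by any $(\beta,j,\gamma)$ with $j|_\alpha=k'-k$. Equations with an identity factor always refine. So $C$ is equidivisible.

By induction, for $\eta\le\omega_1$ the face $C_\eta$ consists of $e_{\omega_1}$ and the triples with $\beta<\alpha+\omega^\eta$. The $x_\alpha$ are atoms over $C_{\omega_1}$. So the depth is $\omega_1+1$, and $C$ is scattered by Lemma 3.2(i).

Suppose that $C$ has a tower. Consider the stage at which $x_\alpha$ first appears, together with its degree there. Since $x_\gamma$ is a factor of $x_\alpha$ for $\gamma\ge\alpha$, this pair is lexicographically non-increasing. It is therefore constant from some $\alpha_0$ on.

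Let $N$ be the preceding stage. It contains every triple with $\alpha\ge\alpha_0$. So the $x_\alpha$ with $\alpha\geq\alpha_0$ are atoms over $N$, and they lie in one component $B(P,Q,H)$. Put
$$P_\alpha=\{p\in P:\mathbf r(p)=e_\alpha\}\qquad(\alpha_0\le\alpha<\omega_1).$$
There is exactly one arrow from $e_{\omega_1}$ to $e_\alpha$. Hence $P_\alpha$ is non-empty and $\Gamma(P)$ is transitive on it.

The local group $K_\alpha$ acts freely and transitively on each set of parallel triples with range $e_\alpha$. So it acts on $P_\alpha$ transitively by (E1) and freely by (E2). Since $K_\alpha$ is abelian, an automorphism of $P$ acts on $P_\alpha$ as translation by some $k_\alpha$. The automorphism commutes with the arrows $(\alpha,0,\beta)$, so $k_\alpha=k_\beta|_\alpha$.

Thus every $k_\alpha$ is zero, and $\Gamma(P)$ acts trivially on $P_\alpha$. This contradicts transitivity, because $K_\alpha\neq0$. ∎

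### 3.4 Right hereditary categories

Call a left cancellative category *right hereditary* if it is right rigid and satisfies the ascending chain condition on principal right ideals. For monoids this means that every right ideal is projective [5].

Call an $N$-bimodule *right free* if, as a right $N$-set, it is a disjoint union of principal ends.

**Lemma 3.6.** *If $N$ satisfies the ascending chain condition on principal right ideals and $B$ is right free, then $T(B)$ satisfies it too.*

*Proof.* Each $B^{\otimes k}$ is right free. In an ascending chain of principal right ideals, the degrees of the generators are eventually constant. The generators then differ by right factors in $N$, so they lie in one copy of some $eN$. The chain therefore stabilises. ∎

**Theorem 3.7.** *A category is left cancellative and right hereditary if and only if it has a tower in which every datum is a partial homomorphism with $Q$ principal.*

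Thus each stable letter is given by a right end $P$ and a homomorphism from a subgroup of $\Gamma(P)$ to a local group of the original groupoid.

*Proof.* A left cancellative right hereditary category has a tower of partial homomorphisms, by Theorem 3.4. Suppose that some $Q$ is not principal. By Lemma 2.1(ii), every $[p,q]$ in that component equals $[p,q']v$ with $v$ non-invertible. Repeating this gives a strictly ascending chain of principal right ideals, a contradiction.

Conversely, $\Gamma(P)$ acts freely on $P$. So for a partial homomorphism, $B(P,Q,H)$ is a disjoint union of copies of $Q$ as a right $N$-set. Apply Lemma 3.6 at successor stages. At limit stages, use the fact that every earlier stage is a face. ∎

Choose a free basis $X_\alpha$ of the bimodule added at stage $\alpha$. By induction, every arrow has a unique expression
$$x_1x_2\cdots x_k\,g,\qquad x_j\in X_{\alpha_j},\quad \alpha_1\ge\cdots\ge\alpha_k,\quad g\in G(C).$$
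This includes both the normal form of [18] and Cantor's normal form for ordinals.

### 3.5 Finitely generated categories

In this section $C$ is generated by $G(C)$ and a finite set $F$. The chain conditions then reduce to conditions on single equations.

**Theorem 3.8.** *Let $C$ be equidivisible. Then $C$ has a tower if and only if no non-invertible $a$ belongs to $CaCaC$. In that case its reduced tower has at most $|F|$ stable letters altogether.*

*Proof.* Suppose that $C$ has a tower and that such an $a$ exists. Then $I=CaC$ consists of non-invertible arrows and satisfies $I\subseteq II$, which is impossible.

Conversely, the condition excludes non-identity idempotents, so the canonical series is defined. Suppose it stops at a face $N\ne C$. Then $F'=F\setminus N$ is non-empty. Each $f\in F'$ is a product of two arrows outside $N$, so
$$f\in Cf'Cf''C\qquad\text{for some }f',f''\in F'.$$
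Draw edges from $f$ to $f'$ and to $f''$, and choose $f$ in a terminal strongly connected component of this finite graph. Then $f',f''\in CfC$, so $f\in CfCfC$, a contradiction. Hence the series reaches $C$, and $C$ is scattered.

Write an atom over $C_\alpha$ as a product of generators. Counting degrees shows that it equals $nfn'$, where $n,n'\in C_\alpha$ and $f\in F$ is an atom over $C_\alpha$. So every component, at every stage, is generated by the elements of $F$ which it contains. There are therefore at most $|F|$ components in all. The depth is finite, and Theorem 3.4 applies. ∎

A *chain submonoid* of $N$ is a submonoid $S$ of a local monoid $eNe$ such that $h\in kS$ or $k\in hS$ for all $h,k\in S$. Given a homomorphism $\psi$ from $S$ to a local group of $N$, we may form
$$\langle N,\ t\mid ht=t\psi(h)\ \ (h\in S)\rangle. \tag{2}$$
This is a category HNN-extension in exactly the sense of [18].

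**Theorem 3.9.** *The following are equivalent.*

*(a) $C$ is left cancellative and right hereditary.*

*(b) $C$ is left cancellative and right rigid, and $a=uav$ implies that $v$ is invertible.*

*(c) $C$ is obtained from a groupoid by finitely many extensions of the form (2).*

*Proof.* (a)⇒(b). If $a=uav$, then $u^ka=u^{k+1}av$ for all $k$. The ideals $u^kaC$ ascend strictly unless $v$ is invertible.

(b)⇒(a). By Theorem 3.8 there is a tower. Suppose that some $Q$ in the reduced tower is not principal. By Lemma 2.1(ii), each $f\in F$ in that component equals $uf'v$, where $f'\in F$ lies in the same component and $v$ is non-invertible. Iterating until a generator repeats contradicts (b). Now apply Theorem 3.7.

(a)⇒(c). Consider a component over a stage $N$ of the reduced tower. It is finitely generated, and its left end is principal by the proof of Theorem 3.7. By (E1) it therefore equals $NtN$ for some $t=[p,1]$. Put
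$$S=\{h\in N: ht\in tG(C)\},$$
and define the homomorphism $\psi$ by $ht=t\psi(h)$.

Suppose $ntm=n'tm'$. By (B1) and symmetry, $n=n'h$ and $tm'=htm$. Thus $[p,m']=[hp,m]$, so $hp=p\gamma$ for some $\gamma$ in the domain of $\phi$. It follows that $ht=t\phi(\gamma)$. Hence $h\in S$ and $m'=\psi(h)m$.

So every relation in the component follows from those in (2). Applying the same argument to $ht\psi(h)^{-1}=kt\psi(k)^{-1}$ shows that $S$ is a chain submonoid. The finitely many stable letters may be added one at a time.

(c)⇒(a). Let $N$ be left cancellative and right hereditary. The category (2) is $T(B)$, where $B$ is the quotient of $N\mathbf r(t)\times\mathbf d(t)N$ by the right action
$$(n,m)\cdot h=(nh,\ \psi(h)^{-1}m).$$
Since $S$ is a chain submonoid, $z$ and $z'$ have the same image in $B$ exactly when $z\cdot h=z'\cdot h'$ for some $h,h'\in S$. Equations in $B$ therefore lift after a change of representatives. So $B$ is equidivisible by Lemma 2.2, and $T(B)$ is equidivisible by Proposition 2.3.

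If $ntmu=ntm$, then $nh=nh'$ and $\psi(h)^{-1}mu=\psi(h')^{-1}m$ for some $h,h'\in S$. This gives $h=h'$ and then $u=1$. So $T(B)$ is left cancellative.

If $ntN$ meets $n'tN$, then $nh=n'h'$ for some $h,h'\in S$. Hence $nt$ and $n't$ differ by an invertible right factor. So $B$ is right free, and Lemma 3.6 completes the proof. ∎

### 3.6 Groups of fractions

Write $U(M)$ for the universal group of a monoid $M$. We use Doss's theorem [6] that a cancellative equidivisible monoid embeds in a group.

**Proposition 3.10.** *Let $M$ be a cancellative, scattered, equidivisible monoid. Then each $U(M_{\alpha+1})$ is a group HNN-extension of $U(M_\alpha)$. It has one stable letter for each datum $(P,Q,H)$, with associated subgroups isomorphic to $H$. At limit stages the universal groups are unions.*

*Proof.* Fix $p_0\in P$. Given $p\in P$, write $p=np'$ and $p_0=mp'$, and set $\bar p=nm^{-1}\in U(M_\alpha)$. This is well defined by (E1) and (E2). The map $p\mapsto\bar p$ is equivariant, and it is injective by (E1) and Doss's theorem.

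We have $\overline{p\gamma}=\bar p\;\overline{p_0\gamma}$, since both sides are equivariant in $p$ and agree at $p_0$. As $\Gamma(P)$ acts freely, $\gamma\mapsto\overline{p_0\gamma}$ embeds it in $U(M_\alpha)$. Treat $Q$ dually, with base point $q_0$.

In $U(M_{\alpha+1})$ we have $[p,q]=\bar p\,s\,\bar q$, where $s=[p_0,q_0]$. Eliminating the other generators leaves the relations
$$\overline{p_0\gamma}\;s=s\;\overline{\delta q_0}\qquad((\gamma,\delta)\in H).$$
Both projections of $H$ are injective, by Corollary 2.4 and its dual. Finally, $U$ preserves direct limits. ∎

### 3.7 Self-similar actions

A left Rees monoid factorises uniquely as $X^*G$. No such factorisation need exist in depth two. Consider
$$M=\langle g,a,t\mid g^2=1,\ ga=ag,\ gt=t,\ at=tg\rangle .$$
It arises from $G=\{1,g\}$ by two extensions of the form (2), so it is left cancellative and right hereditary. If $M=LG$ for a submonoid $L$, then $L$ contains some $a'\in aG$ and some $t'\in tG$. It then contains $a't'=t'g\neq t'$, so the factorisation is not unique.

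The description by self-similar actions does survive up to embedding. For a set $X$ and an ordinal $\alpha\ge1$, let $W$ be the monoid of *transfinite words* $(0,\beta]\to X$, with $\beta<\omega^\alpha$, under concatenation. Let $A$ be the automorphism group of its prefix order.

The order isomorphisms from $W$ onto the sets $wW$ form a monoid $\Sigma$. Each is uniquely a product $wa$ with $w\in W$ and $a\in A$. Hence $\Sigma$ is the Zappa–Szép product $W\bowtie A$ of a self-similar action [18, Theorem 2.2.1].

**Proposition 3.11.** *A monoid is left cancellative and right hereditary if and only if it is isomorphic to a submonoid $M$ of some $W\bowtie A$ such that $x,xy\in M$ implies $y\in M$.*

*Proof.* The monoid $\Sigma$ is left cancellative, and its principal right ideals are ordered like those of $W$. So it is right hereditary. Both properties pass to submonoids of the stated kind.

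Conversely, let $M$ be left cancellative and right hereditary. Under reverse inclusion, its principal right ideals form a rooted tree whose chains are well ordered. Choose $\omega^\alpha$ greater than the order type of every chain, and choose an infinite set $X$ with $|X|\ge|M|$. Enlarge the tree as follows.

- Above each non-empty downward closed chain $\xi$, attach a copy $W_{\xi,x}$ of $W$ for each $x\in X$.
- For each $m\in M$, attach a further copy $W_m$ above $mM$.

In the new tree every vertex has height less than $\omega^\alpha$. Every non-empty downward closed chain of order type less than $\omega^\alpha$ has exactly $|X|$ minimal strict upper bounds. The same holds in $W$, so the two trees are isomorphic, by recursion on levels.

Let $m\in M$ act on the original tree by left multiplication. Let it send $W_{\xi,x}$ to $W_{m\xi,x}$ and $W_{m'}$ to $W_{mm'}$ by the identity of $W$, where $m\xi$ is closed downwards. Then $m$ maps the whole tree isomorphically onto the cone at $mM$. The action is faithful, because $mW_1=W_m$. Thus $M$ embeds in $\Sigma$.

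If $x,xy\in M$ with $y\in\Sigma$, comparing cones gives $xy\in xM$. Hence $y\in M$. ∎

### 3.8 Examples

Let $N$ be the free monoid on $a$. By Lemma 2.1, its ends on either side are $\mathbb N$ and $\mathbb Z$, with automorphism groups $0$ and $\mathbb Z$. The reduced towers of depth two which add one stable letter to $N$ are therefore classified by a pair of ends, not both $\mathbb N$, and a subgroup of $\mathbb Z$ or $\mathbb Z^2$. Some of the resulting monoids are listed below.

| $P$ | $Q$ | $H$ | Monoid |
|---|---|---|---|
| $\mathbb Z$ | $\mathbb N$ | $\mathbb Z$ | the ordinals below $\omega^2$ |
| $\mathbb Z$ | $\mathbb N$ | $0$ | $\langle a,\ t_i\ (i\in\mathbb Z)\mid t_i=at_{i+1}\rangle$ |
| $\mathbb Z$ | $\mathbb Z$ | $\langle(1,-1)\rangle$ | $\langle a,t\mid ata=t\rangle$ |
| $\mathbb Z$ | $\mathbb Z$ | $\langle(k,l)\rangle$, $kl\ne0$ | cancellative, with universal group $BS(k,l)$ |
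| $\mathbb Z$ | $\mathbb Z$ | $\mathbb Z^2$ | $\langle a,t\mid at=t=ta\rangle$ |

None of these has a length function to $\mathbb N$ which vanishes only on units.

## 4 Discussion and Further Directions

We have not classified the equidivisible categories which fail to be scattered, and Lemma 3.2 shows that iterated HNN-extensions of groupoids cannot produce them. They include the positive cone of every densely left-ordered group. They can also be finitely generated: the positive cone of the Dubrovina–Dubrovin order on the three-strand braid group [7] has generators satisfying $a=ba^2b$. A theory covering these examples will need other building blocks.

The category of Theorem 3.5 is still an iterated tensor category, by Proposition 3.1. What fails is the description of its last bimodule by a group. It would be interesting to know whether inverse systems of groups classify such bimodules in every depth.
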